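\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Homotopical descent below $\Spec\mathbb{Z}$}}
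\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en and Vaqui\'e proved faithfully flat descent relative to any closed symmetric monoidal category. They left open the homotopical case, in which they had to assume that the flat topology is subcanonical. We prove that flat hyperdescent holds over every presentably symmetric monoidal $\infty$-category after Postnikov completion. We then decide their assumption for all Grothendieck prestable bases by a necessary and sufficient condition on towers of flat modules. When the base is generated by flat objects, the flat topology is subcanonical if and only if Postnikov towers converge. The proof of necessity builds hypercovers out of shuffle algebras. We also show that over $\mathbb{N}$, unlike over $\mathbb{Z}$, flatness cannot be replaced by purity in the descent theorem.
\end{abstract}

\tableofcontents

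\section{Introduction}

The aim of this paper is to extend the descent theorem of relative algebraic geometry to homotopical bases, and to find where this extension stops.

\begin{center}\textit{The descent problem}\end{center}

In \cite{TV}, To\"en and Vaqui\'e define the affine schemes relative to a closed symmetric monoidal category $C$ by $\Aff_C=\Comm(C)^{op}$, where $\Comm(C)$ is the category of commutative algebras in $C$. A finite family $\{A\to A_i\}$ is a \emph{flat cover} if the functors $-\otimes_AA_i$ preserve finite limits and are jointly conservative. Their theorem \cite[Thm.~2.5]{TV} says that modules descend along such covers. It implies that the flat topology is subcanonical, and their theory of schemes rests on this fact.

In \cite[\S5]{TV} the category $C$ becomes a model category, and descent is required along hypercovers. There the authors report that they have no homotopical form of their theorem, and that they do not know whether the flat topology is subcanonical. They make this an assumption \cite[Hyp.~5.7]{TV} and verify it for their three bases $\mathbb{S}$, $\mathbb{S}_+$ and $\mathbb{S}_1$.

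\begin{center}\textit{Descent and Postnikov towers}\end{center}

By a \emph{base} we mean a presentably symmetric monoidal $\infty$-category $C$. Let $\widehat C=\lim_n\tau_{\le n}C$ be its Postnikov completion. We call $C$ \emph{convergent} if $X\simeq\lim_n\tau_{\le n}X$ for all $X\in C$, and \emph{complete} if $C\to\widehat C$ is an equivalence. An ordinary category is complete in this sense. As in \cite{TV}, a \emph{stack} satisfies descent for hypercovers, and a topology is \emph{subcanonical} if the representable presheaves are stacks.

\begin{main}\label{A}
Let $C$ be any base.
\begin{enumerate}
\item The functor $A\mapsto\widehat{\Mod_A}$ is a stack for the flat topology. If $C$ is complete, then $A\mapsto\Mod_A$ is a stack.
\item If $C$ is convergent, the flat topology is subcanonical.
\item The functor $A\mapsto\Mod_A$ and the representable presheaves always satisfy \v Cech descent for the Zariski topology.
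\end{enumerate}
\end{main}

This follows from Theorem \ref{desc}, which contains \cite[Thm.~2.5]{TV}. One would like to remove the hypothesis in (2). Our main result shows that this is impossible, and gives the exact condition when $C$ is Grothendieck prestable, that is, the connective part of a $t$-structure compatible with filtered colimits. An object $Z$ of such a base is \emph{flat} if $Z\otimes-$ preserves finite limits.

\begin{main}\label{B}
Let $C$ be a Grothendieck prestable base.
\begin{enumerate}
\item The flat topology is subcanonical if and only if the following holds.
\begin{itemize}
\item[$(\mathrm V)$] For every $A\in\Comm(C)$, every $Y\in\Mod_A$ and every tower
$$\cdots\to Z_2[-2]\to Z_1[-1]\to Z_0$$
with each $Z_n$ a flat $A$-module, $\lim_nY\otimes_AZ_n[-n]=0$ in $\mathrm{Sp}(C)$.
\end{itemize}
\item If it is subcanonical, every $\infty$-connective object of $C$ is zero.
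\item Suppose that $C$ is generated under colimits by flat objects. Then the flat topology is subcanonical if and only if $C$ is convergent.
\item Suppose that $\one$ is compact and that $C$ is generated under colimits by dualizable objects. Then the following are equivalent: modules form a stack; the flat topology is subcanonical; $C$ is convergent; $C$ is complete; there is a $d\ge0$ with $\pi_0\Map(\one,X[d])=0$ for all $X\in C$.
\end{enumerate}
\end{main}

Thus the assumption of \cite{TV} fails for connective complexes of sheaves of $\QQ$-vector spaces on a suitable compact metric space (\S\ref{fail}). The hypothesis on flat generators in (3) cannot be dropped (\S\ref{noflat}).

The difficulty in Theorem \ref{B} is to produce flat hypercovers, since an abstract base has no evident supply of them. Free $E_\infty$-algebras are of no use, because they are rarely flat. We use shuffle algebras instead. They are flat over any base, and their spectra are groups, so that the covering conditions come from Moore's theorem on simplicial groups. This gives flat morphisms that need not be conservative. We repair that by deforming the tower over an affine line and gluing in the complement of the origin.

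The theorem of \cite{TV} might also be strengthened by weakening flatness. For rings, every pure morphism is an effective descent morphism \cite{Ol}, and the same holds over several other bases \cite{Me}. In \S\ref{pure} we show that this is false for semirings, whose descent theory is set up in \cite[\S4]{BJ}.

\begin{center}\textit{Relation to earlier work}\end{center}

The reduction to truncated objects behind Theorem \ref{A} is not new. It is used in \cite[Prop.~5.16]{TV} to prove subcanonicity for spaces. Flat descent for ring spectra is treated in \cite{HAGII} and \cite[\S D.6]{SAG}, and hyperdescent for their Postnikov completed module categories in \cite[\S1.3]{BS}. Flat descent over bases with a $t$-structure and enough projective objects is studied in \cite{BKK,Li}. Theorem \ref{A} differs from these in needing no additivity, no projective objects and no exactness of filtered colimits.

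Failure for spectra is easy to see directly: $\ZZ\to\mathbb{F}_p\times\ZZ[1/p]$ is a flat cover in the above sense, and its Amitsur complex totalizes to $\ZZ_p\times\ZZ[1/p]$. We know of no earlier necessary and sufficient condition. The comparison of sums with products in \S\ref{enough} is the test for left completeness used by Neeman \cite{Ne}. Shuffle algebras go back to Eilenberg and Mac Lane, and our deformation is a Rees construction.

\begin{center}\textit{What remains open}\end{center}

For bases that are not Grothendieck prestable we prove only sufficient conditions. For a general prestable base we do not know whether subcanonicity implies that all descent data are effective. We prove this only in the situation of Theorem \ref{B}(4).

\medskip

\noindent\textbf{Conventions.} We use the language of \cite{HTT,HA,SAG}. A model category as in \cite[Hyp.~5.1]{TV} presents a base, and we work with the latter. \emph{Exact} means preserving finite limits. A \emph{sheaf} satisfies \v Cech descent, so a stack is a hypercomplete sheaf. A presheaf $F$ of $\infty$-categories is a sheaf or a stack if $\Map(\Delta^k,F(-))$ is one for $k=0,1$. Sheaves are taken in a universe in which the site is small. We write $[X,Y]=\pi_0\Map(X,Y)$ and use homological indexing. References to \cite{TV} follow its version of October 2007.

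\section{A homotopical descent theorem}

We first treat an abstract functor $M$, and then specialize to modules.

\subsection{The topology attached to a functor}

Let $T$ be an $\infty$-category with finite limits, and let $M$ be a functor from $T^{op}$ to $\infty$-categories. We write $p^*=M(p)$.

\begin{hyp}\label{h}
\begin{enumerate}
\item Each $M(X)$ has small limits. For $n\ge0$, the inclusion of its full subcategory $M_{\le n}(X)$ of $n$-truncated objects has a left adjoint $\tau_{\le n}$.
\item Each $p^*$ has a conservative right adjoint $p_*$.
\item For each cartesian square in $T$, the base change transformation $p^*q_*\to q'_*p'^*$ is an equivalence.
\end{enumerate}
\end{hyp}

Since $p_*$ preserves truncated objects, the functors $\tau_{\le n}p^*$ make $M_{\le n}$ into a functor on $T^{op}$. Put $\widehat M=\lim_nM_{\le n}$. If $M$ takes values in ordinary categories, then $\widehat M=M$ and Hypothesis \ref{h} follows from \cite[Hyp.~2.1]{TV}.

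A morphism $p$ is \emph{flat} if $p^*$ is exact. A \emph{cover} is a family of flat morphisms $p_i:U_i\to X$ such that finitely many of the $p_i^*$ are jointly conservative. Covers are stable under composition. They are also stable under base change along any $f:Y\to X$. Indeed, let $q_i$ and $f_i$ be the projections from $Y\times_XU_i$ to $Y$ and $U_i$. Then $(f_i)_*q_i^*\simeq p_i^*f_*$, and direct images preserve and reflect limits.

\begin{thm}\label{desc}
Assume Hypothesis \ref{h}.
\begin{enumerate}
\item The functors $M_{\le n}$ and $\widehat M$ are stacks for the topology generated by the covers.
\item The functor $M$ is a sheaf for the topology generated by the covers that consist of monomorphisms.
\end{enumerate}
\end{thm}

\pf Let $N$ be $M_{\le n}$ in case (1) and $M$ in case (2). To show that $N$ is a sheaf, it suffices to check descent for a finite cover $\{U_i\to X\}_{i\in I}$ of the relevant kind. In case (1), let $K$ be the category of nonempty finite sequences in $I$, with inclusions of subsequences as morphisms. In case (2), let $K$ be the poset of nonempty subsets of $I$. For $\alpha\in K$, let $p_\alpha:U_\alpha\to X$ be the corresponding fibre product. In both cases the colimit of the presheaves $U_\alpha$ is the sieve generated by the cover. So we must show that
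$$p^*:N(X)\longrightarrow\mathrm{Desc}:=\lim_{\alpha\in K}N(U_\alpha)$$
is an equivalence.

All morphisms that occur below are flat, since no diagonals appear. Their inverse images therefore preserve truncated objects, and for them $N$ has the same inverse and direct images as $M$. The functor $p^*$ has the right adjoint
$$p_*(x_\alpha)=\lim_{\alpha\in K}(p_\alpha)_*x_\alpha.$$
In case (2) this limit is finite. In case (1) it is the totalization of a semi-cosimplicial object whose terms are finite products. The mapping spaces of $N(X)$ are then $n$-truncated, so the totalization agrees with the partial totalization of level $n+1$, which is again a finite limit.

By flatness and Hypothesis \ref{h}(3), the formation of $p_*$ thus commutes with restriction along each $U_j\to X$. This restriction takes the unit and counit of $(p^*,p_*)$ to those of the adjunction attached to $\{U_i\times_XU_j\to U_j\}_i$. That family generates the maximal sieve, so its adjunction is an equivalence. The restrictions to the $U_j$ are jointly conservative, both on $N(X)$ and on $\mathrm{Desc}$. Hence the unit and counit are equivalences.

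Finally, the sheaves $\Map(\Delta^k,M_{\le n}(-))$ are $(n+1)$-truncated, hence hypercomplete \cite[6.5.2.9]{HTT}, and a limit of stacks is a stack. \epf

\subsection{Modules over commutative algebras}\label{modules}

Let $C$ be a base. Take $T=\Aff_C$ and $M(\Spec A)=\Mod_A$, the $\infty$-category of $A$-modules in $C$. Hypothesis \ref{h} holds because pushouts of commutative algebras are relative tensor products. The covers are those of the flat topology, and Zariski covers consist of monomorphisms.

\medskip

\noindent\textit{Proof of Theorem \ref{A}:} The first assertion is Theorem \ref{desc}(1). The forgetful functor $\Mod_A\to C$ is conservative and preserves limits and colimits, so it commutes with truncations \cite[5.5.6.28]{HTT}. The unit and counit of the adjunction between $\Mod_A$ and $\widehat{\Mod_A}$ can therefore be tested in $C$. So $\Mod_A$ is complete if $C$ is, which proves (1).

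For $P\in C$, the presheaf $A\mapsto\Map_C(P,\tau_{\le n}A)$ is a presheaf of morphisms between two global sections of $M_{\le n}$. It is therefore a stack. If $C$ is convergent, its limit over $n$ is $A\mapsto\Map_C(P,A)$, which is represented by $\Spec\Sym(P)$. Every commutative algebra is a colimit of free ones, so every representable presheaf is a limit of stacks. This proves (2). The same argument with $M$ in place of $M_{\le n}$ deduces (3) from Theorem \ref{desc}(2). \epf

The argument also shows that the flat topology is subcanonical whenever modules form a stack, and that for any $A$-module $Y$,
\begin{equation}\label{trunc}
B\longmapsto\tau_{\le n}(Y\otimes_AB)\quad\text{is a $C$-valued stack on }\Aff_C/\Spec A.
\end{equation}

\section{Flat towers}

In this section we prove Theorem \ref{B}(1). Here and in \S4, $C$ is a Grothendieck prestable base.

\subsection{Prestable bases}

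We recall some facts from \cite[\S C.1]{SAG}. The stabilization $D=\mathrm{Sp}(C)$ is a base with a $t$-structure for which $C=D_{\ge0}$. The subcategory $D_{\le0}$ is stable under filtered colimits, and $\bigcap_kD_{\le-k}=0$. In particular, an object with $\pi_j=0$ for all $j<m$ is $m$-connective. A limit in $C$ is the connective cover of the limit in $D$. So a diagram in $C$ is a limit diagram in $D$ if all its suspensions are limit diagrams in $C$. From now on limits are taken in $D$ unless stated otherwise. For $A\in\Comm(C)$, the base $\Mod_A$ is again Grothendieck prestable, with stabilization $\Mod_A(D)$.

An object $Z\in C$ is flat if and only if $Z\otimes-$ preserves $D_{\le0}$, if and only if it preserves discrete objects \cite[C.3.2.1]{SAG}. Flat objects are therefore stable under sums, filtered colimits, retracts, extensions and tensor products. The fibre of a morphism of flat objects that is surjective on $\pi_0$ is flat. A morphism of algebras $A\to B$ is flat exactly when $B$ is a flat $A$-module.

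\begin{df}
A \emph{flat tower} is a tower $\cdots\to Z_2[-2]\to Z_1[-1]\to Z_0$ in $D$ in which every $Z_n$ is a flat object of $C$.
\end{df}

\subsection{Shuffle algebras}

Let $Q$ be an object of a stable base, and let $\one\oplus Q[-1]$ be the trivial square-zero extension. The \emph{shuffle algebra} of $Q$ is the commutative algebra
$$\TT(Q)=\one\otimes_{\one\oplus Q[-1]}\one.$$
Its formation commutes with symmetric monoidal functors that preserve colimits. We need two further properties.

First, there is a natural splitting of the underlying object
\begin{equation}\label{split}
\TT(Q)\simeq\one\oplus Q\oplus Q^{\otimes2}\oplus\cdots,
\end{equation}
whose first summand is the unit. To see this, place $Q$ in degree $1$ for an auxiliary grading. The $k$-th layer of the skeletal filtration of the bar construction is $(Q[-1])^{\otimes k}[k]\simeq Q^{\otimes k}$. It lies in degree $k$, so it is the whole part of degree $k$. In particular $\TT(Q)$ is flat if $Q\in C$ is flat.

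Second, for every commutative algebra $E$ we have
$$\Map(\TT(Q),E)\simeq\Omega\Map(\one\oplus Q[-1],E),$$
with loops based at the augmentation. Thus $\Spec\TT(Q)$ is a group object, functorially in $Q$.

\begin{lem}\label{moore}
Let $Q^\bullet$ be a cosimplicial object of $C$ with flat terms, whose normalized cochain complex in the homotopy category of $D$ is contractible. Let $L^n$ be the $n$-th latching object of the cosimplicial algebra $\TT(Q^\bullet)$. Then $\TT(Q^n)\simeq L^n\otimes W$ as an $L^n$-algebra, for some flat augmented algebra $W$.
\end{lem}

\pf Fix $E\in\Comm(C)$ and consider the simplicial loop space $G_\bullet=\Map(\TT(Q^\bullet),E)$. The Dold--Kan correspondence preserves homotopies \cite[8.4.1]{We}. So in the homotopy category of $D$, the identity of $Q^\bullet$ is cosimplicially homotopic to zero. The functor $Q\mapsto\pi_j\Map(\TT(Q),E)$ factors through this homotopy category and sends $0$ to the trivial group. Hence each simplicial group $\pi_jG_\bullet$ is contractible. By Moore's theorem it is a Kan complex, so
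\begin{equation}\label{surj}
\pi_jG_m\longrightarrow(\pi_jG)(\partial\Delta^m)\quad\text{is surjective for all }j,m\ge0.
\end{equation}
Here $H(K)$ denotes the limit of a simplicial object $H$ over the simplices of $K$.

We claim that $\pi_j(G(K))\to(\pi_jG)(K)$ is bijective for all $j$ and every subcomplex $K$ of a simplex. We use induction on the dimension and the number of simplices. If $K$ is obtained from $K'$ by attaching an $m$-simplex, then
$$G(K)=G(K')\times_{G(\partial\Delta^m)}G_m.$$
By induction and (\ref{surj}), the map $G_m\to G(\partial\Delta^m)$ is surjective on all homotopy groups. The Mayer--Vietoris sequence then shows that each $\pi_j$ preserves this fibre product, which proves the claim.

It follows that $G_n\to G(\partial\Delta^n)=\Map(L^n,E)$ is surjective on $\pi_0$. Taking $E=L^n$, we find that the morphism of groups $\Spec\TT(Q^n)\to\Spec L^n$ has a section $s$, which need not be a morphism of groups. Let $\Spec W$ be its kernel. The map $(w,l)\mapsto w\cdot s(l)$ is an equivalence
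$$\Spec W\times\Spec L^n\simeq\Spec\TT(Q^n)$$
over $\Spec L^n$. Both $W$ and $L^n$ are augmented by their unit sections. So $W$ is a retract of $\TT(Q^n)$, and is flat. \epf

\subsection{The hypercover of a flat tower}

\begin{prop}\label{key}
Suppose that the flat topology on $\Aff_C$ is subcanonical. Then $\lim_nY\otimes Z_n[-n]=0$ for every flat tower and every $Y\in C$.
\end{prop}

\pf Write $\xi$ for the transition maps of the tower.

\smallskip
\noindent\emph{Step 1: a cosimplicial algebra.} We work with $\NN$-graded objects of $D$, and call the grading \emph{weight}. Let $R=\one[u]$ be the algebra of the monoid $\NN$, with $u$ of weight $1$. Projection to weight $0$ is an algebra morphism $R\to\one$, which identifies $\one$ with the cofibre of $u$. We denote base change along it by a bar.

Form the tower of graded $R$-modules $P_n=R\otimes Z_n[-n]$, with $Z_n$ placed in weight $n+1$ and with transition maps $u\otimes\xi$. By the stable Dold--Kan correspondence \cite[1.2.4.1, 1.2.4.3]{HA}, this is the tower of partial totalizations of a cosimplicial graded $R$-module $Q^\bullet$. Its normalized cochain complex in the homotopy category has terms
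$$N^n=\mathrm{fib}(P_n\to P_{n-1})[n],\qquad P_{-1}=0,$$
and differentials $N^n\to P_n[n]\to N^{n+1}$. Each $N^n$ is an extension of $R\otimes Z_n$ by $R\otimes Z_{n-1}$, and $Q^n$ is a finite sum of objects $N^k$. So $Q^n$ is connective and lies in positive weights.

Let $B^\bullet=\TT(Q^\bullet)$, formed in graded $R$-modules, and let $L^n$ be its latching $R$-algebras. These algebras are all connective, and their part of weight $0$ is $\one$.

\smallskip
\noindent\emph{Step 2: the family $\{L^n\to B^n,\ L^n\to L^n[u^{-1}]\}$ is a flat cover.} The tower $\bar P_n$ has null transition maps. Hence $\bar N^n\simeq Z_{n-1}\oplus Z_n$ is flat, and the complex $\bar N^\bullet$ is split exact. Lemma \ref{moore} applies to $\bar Q^\bullet$ and gives
$$\bar B^n\simeq\bar L^n\otimes W$$
with $W$ flat and augmented. In particular, the graded object $B^n\otimes_{L^n}\one$ is equivalent to $W$ once the grading is forgotten. Its components $W_w$ of weight $w$ are therefore flat.

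Put $E_0=B^n$. Suppose that $E_w$ is a graded $L^n$-module in weights $\ge w$ with $E_w\otimes_{L^n}\one\simeq\bigoplus_{v\ge w}W_v$. Its part of weight $w$ is then $W_w$. The cofibre $E_{w+1}$ of the resulting map $L^n\otimes W_w\to E_w$ has the same properties with $w+1$ in place of $w$. Since $\colim_w E_w=0$, the fibres of the maps $B^n\to E_w$ form an exhaustive filtration of $B^n$ with quotients $L^n\otimes W_w$. So $B^n$ is flat over $L^n$. The module $L^n[u^{-1}]$ is flat because it is a filtered colimit of copies of $L^n$.

For conservativity, pass to cofibres and let $X$ be an ungraded $L^n$-module with $X\otimes_{L^n}B^n=0$ and $X[u^{-1}]=0$. Then $\bar X\otimes W=0$. As $\one$ is a retract of $W$, we get $\bar X=0$. Thus $u$ acts invertibly on $X$, and $X\simeq X[u^{-1}]=0$.

\smallskip
\noindent\emph{Step 3: a hypercover.} We now forget the gradings and work in the $\infty$-topos of stacks over $S=\Spec R$. By hypothesis it contains the affine schemes over $S$ as a full subcategory. Put $U_\bullet=\Spec B^\bullet$, with matching objects $\partial_nU=\Spec L^n$, and let $V=\Spec R[u^{-1}]$. This is a subobject of the final object $S$. The functor
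$$J(F)=F\sqcup_{F\times V}V$$
is the localization onto the closed subtopos complementary to $V$, so it is exact \cite[\S7.3.2]{HTT}. The matching objects of $J(U_\bullet)$ are therefore the $J(\partial_nU)$.

Now $J(\partial_nU)$ is covered by $\partial_nU$ and $V$, and by Step 2, $\partial_nU$ is covered by $U_n$ and $\partial_nU\times V$. The maps from $U_n$, $\partial_nU\times V$ and $V$ to $J(\partial_nU)$ all factor through $J(U_n)$. Hence $J(U_\bullet)$ is a hypercover of $S$. In a hypercomplete $\infty$-topos, a hypercover of the final object has that object as its colimit \cite[6.5.3.12]{HTT}. We obtain
\begin{equation}\label{push}
|U_\bullet|\sqcup_{|U_\bullet\times V|}V\simeq S.
\end{equation}

\smallskip
\noindent\emph{Step 4: functions on the hypercover.} Let $X$ be a connective $R$-module. Pull (\ref{push}) back along $\Spec\Sym_R(X)\to S$, and take morphisms to the stacks $\Spec\Sym(P)$ for $P\in C$. This shows that the square
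$$\xymatrix{X\ar[r]\ar[d]&\Tot(X\otimes_RB^\bullet)\ar[d]\\
X[u^{-1}]\ar[r]&\Tot(X[u^{-1}]\otimes_RB^\bullet),}$$
with limits taken in $C$, becomes cartesian in $C$ when $X$ is replaced by $\Sym_R(X)$. Since $X$ is a retract of $\Sym_R(X)$, the square itself is cartesian.

Take $X=Y\otimes(R[u^{-1}]/R)$. The bottom row vanishes, so the top arrow is an equivalence. This also holds for all suspensions of $Y$, hence with the totalization taken in $D$. By (\ref{split}) we get $\Tot(X\otimes_RQ^\bullet)=0$, that is,
$$\lim_n\ Y\otimes Z_n[-n]\otimes(R[u^{-1}]/R)=0,$$
with transition maps $\mathrm{id}\otimes\xi\otimes u$. The object $R[u^{-1}]/R$ is free on $u^{-1},u^{-2},\dots$. The summand generated by $u^{-n-1}$ in the $n$-th term exhibits the tower $Y\otimes Z_n[-n]$ as a retract of this one. Its limit is therefore zero. \epf

\subsection{The criterion}

\noindent\textit{Proof of Theorem \ref{B}(1):} The site of the base $\Mod_A$ is $\Aff_C/\Spec A$, which is subcanonical if $\Aff_C$ is. Proposition \ref{key} applied to $\Mod_A$ gives (V).

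Conversely, assume (V). Since $C$ is additive, $\Mod_{A\times B}\simeq\Mod_A\times\Mod_B$. So finite sums in $\Aff_C$ are disjoint and universal, and a finite family is a cover exactly when the morphism from its sum is one. On such a site, a presheaf is a stack if and only if it takes finite sums to products and satisfies descent for semi-simplicial hypercovers by objects of the site \cite[A.5.7.2]{SAG}. It therefore suffices to prove that $A\simeq\Tot B^\bullet$ for each semi-cosimplicial flat hypercover $A\to B^\bullet$. Every $B^n$ is then flat over $A$.

Define $Z_n$ by the cofibre sequence
$$A\longrightarrow\Tot_nB^\bullet\longrightarrow Z_n[-n].$$
The middle term is $(-n)$-connective, so $Z_n$ is connective. Let $Y$ be a discrete $A$-module. The objects $Y\otimes_AB^n$ are discrete, and (\ref{trunc}) applied to the suspensions of $Y$ shows that their totalization in $D$ is $Y$. In other words, they form a resolution of $Y$ in the heart. The object $Y\otimes_A\Tot_nB^\bullet$ is the brutal truncation of this resolution after the $n$-th term. So $Y\otimes_AZ_n[-n]$ is concentrated in degree $-n$, and $Z_n$ is flat. Now (V) gives $\lim_nZ_n[-n]=0$, as required. \epf

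\section{Subcanonicity and Postnikov towers}

We now draw the consequences of condition (V), and prove the rest of Theorem \ref{B}.

\subsection{Infinitely connective objects}

No flat generators are needed for Theorem \ref{B}(2), because an $\infty$-connective object can be made flat over a suitable algebra.

\medskip

\noindent\textit{Proof of Theorem \ref{B}(2):} Let $\Lambda=\one\oplus\one[1]$ be the trivial square-zero extension, and let $A$ be the tensor product of countably many copies of $\Lambda$. Let $\varepsilon_i:A\to A[-1]$ be multiplication by the generator of the $i$-th copy, and put
$$P=\colim\big(A\xrightarrow{\varepsilon_1}A[-1]\xrightarrow{\varepsilon_2}A[-2]\to\cdots\big).$$
Define $\rho_n:A[-n]\to\one$ in $D$ by using the projection $\Lambda\to\one[1]$ on the first $n$ factors and the augmentation on the others. With suitable signs, $\rho_{n+1}\varepsilon_{n+1}=\rho_n$. The $\rho_n$ thus define a retraction of $\one\to A\to P$.

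If $Y$ is an $A$-module in $D_{\le0}$, then $P\otimes_AY=\colim_nY[-n]$ lies in every $D_{\le-k}$, and so is zero. Now let $X\in C$ be $\infty$-connective, and put $N=X\otimes P$. Every shift of $N$ is a colimit of connective modules, and kills the $A$-modules in $D_{\le0}$. Hence every shift of $N$ is a flat $A$-module, and the constant tower $N$ is a flat tower. By (V) we have $N=0$. Since $X$ is a retract of $N$, it is zero. \epf

\subsection{Bases generated by flat objects}\label{enough}

Suppose that $C$ is generated under colimits by flat objects. Every object of $C$ then receives a morphism from a flat object that is surjective on $\pi_0$. Indeed, the objects with this property are stable under sums and cofibres. It follows that a morphism in $D$ is surjective on $\pi_j$ if it is surjective on $[F[j],-]$ for all flat $F$.

\begin{lem}\label{factor}
Let $F$ be flat and let $X$ be $k$-connective, with $k\ge0$. Every morphism $F\to X$ factors as
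$$F=F_0\to F_1[1]\to\cdots\to F_k[k]\to X$$
with each $F_j$ flat.
\end{lem}

\pf Suppose that $F_j\to X[-j]$ has been constructed for some $j<k$. Its target is $1$-connective, so its fibre $E$ is connective and $E\to F_j$ is surjective on $\pi_0$. Choose $F'\to E$ surjective on $\pi_0$ with $F'$ flat. The fibre $F_{j+1}$ of $F'\to F_j$ is flat. The morphism $F_j\to X[-j]$ vanishes on $F'$, so it factors through $F_{j+1}[1]$. \epf

The next lemma says that (V) allows us to sum infinite series of morphisms.

\begin{lem}\label{sum}
Assume $(\mathrm V)$. Let $F$ be flat, and let $X_k$ be $k$-connective for each $k\ge0$. Then the map $[F,\bigoplus_kX_k]\to\prod_k[F,X_k]$ is surjective.
\end{lem}

\pf Let morphisms $x_k:F\to X_k$ be given. Factor $x_k$ through flat objects $F_{k,0}=F,\dots,F_{k,k}$ as in Lemma \ref{factor}. For each $k$, this defines a tower indexed by $n$:
$$W_{k,n}=F_{k,k-n}[k-n]\quad(n\le k),\qquad W_{k,n}=0\quad(n>k).$$
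Its shift by $-k$ is a flat tower. So the tower $W_n=\bigoplus_kW_{k,n}$ is a retract of the tensor product of $\bigoplus_k\one[k]$ with the flat tower $\bigoplus_kW_{k,n}[-k]$. By (V), its limit is zero. If $t$ denotes the transition maps, this means that $1-t$ is an automorphism of $\prod_nW_n$.

Let $s_n:F=W_{n,n}\to W_n$ be the inclusion. We obtain classes $y_n\in[F,W_n]$ with
$$y_n-ty_{n+1}=s_n\qquad(n\ge0).$$
Project these equations to the $k$-th tower. The component of $y_{k+1}$ is zero, so that of $y_k$ is the identity of $F$, and that of $y_0$ is the composite $F\to F_{k,k}[k]$. The image of $y_0$ in $[F,\bigoplus_kX_k]$ therefore has components $x_k$. \epf

\noindent\textit{Proof of Theorem \ref{B}(3):} One implication is Theorem \ref{A}(2). For the other, assume (V), let $X\in C$, and put $X_k=\tau_{\ge k}X$. Fix $m\ge0$. Shifting and setting aside finitely many factors, we see from Lemma \ref{sum} that
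$$\bigoplus_{k\ge m}X_k\longrightarrow\prod_{k\ge m}X_k$$
is surjective on $[F[j],-]$ for all flat $F$ and all $j\in\ZZ$. It is then surjective on every $\pi_j$, so the product is $m$-connective. The object $\lim_kX_k$ is the fibre of an endomorphism of this product, and is thus $(m-1)$-connective. As $m$ is arbitrary, it vanishes by Theorem \ref{B}(2). Hence $X\simeq\lim_k\tau_{<k}X$. \epf

\subsection{Bases generated by dualizable objects}

\noindent\textit{Proof of Theorem \ref{B}(4):} Dualizable objects are flat, so \S\ref{enough} applies. By \S\ref{modules}, completeness implies that modules form a stack, which implies subcanonicity. The latter is equivalent to convergence by Theorem \ref{B}(3).

Assume subcanonicity. If no $d$ as in the statement exists, there are nonzero morphisms $x_k:\one\to X_k$ with $X_k$ $k$-connective, for all $k$. By Lemma \ref{sum}, they are the components of a morphism $\one\to\bigoplus_kX_k$. This contradicts the compactness of $\one$.

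Finally, assume that $d$ exists. If $F\in C$ is dualizable and $X$ is $m$-connective, then
$$[F[j],X]=[\one,F^\vee\otimes X[-j]]=0\qquad\text{for }j\le m-d.$$
In particular, $\infty$-connective objects are zero. The same vanishing holds for any product of $m$-connective objects. Every object of $C$ receives a morphism from a sum of dualizable objects that is surjective on $\pi_0$, so such a product has $\pi_j=0$ for $j\le m-d$. Thus a tower of $m$-connective objects has an $(m-d)$-connective limit.

It follows that $\lim_k\tau_{\ge k}X=0$ for all $X\in C$, so $C\to\widehat C$ is fully faithful. For $(X_n)\in\widehat C$, it also follows that the fibre of $\lim_nX_n\to X_m$ is $(m+1-d)$-connective for every $m$. So $\lim_nX_n$ is connective and has truncations $X_n$. Hence $C$ is complete. \epf

\section{Examples}

\subsection{$\Spec\mathbb{S}$, $\Spec\mathbb{S}_+$ and $\Spec\mathbb{S}_1$}

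The three homotopical bases of \cite{TV} are connective spectra, $E_\infty$-monoids in spaces, and spaces. In each case the underlying space functor is conservative and commutes with limits and truncations. So these bases are complete, and modules form a stack for the flat topology. In \cite[Lem.~5.13, Props.~5.16 and 5.19]{TV} only subcanonicity is proved for them.

\subsection{Bases whose flat topology is not subcanonical}\label{fail}

A stable base is Grothendieck prestable, and all its objects are $\infty$-connective. By Theorem \ref{B}(2), its flat topology is subcanonical only if it is zero.

The failure also occurs in the absence of $\infty$-connective objects. Let $K$ be the one-point compactification of the disjoint union of the spheres $S^n$, $n\ge1$. Let $C$ be the connective part of the derived $\infty$-category of sheaves of $\QQ$-vector spaces on $K$. It is generated by the flat objects $j_!\QQ$, for $j$ an open inclusion. The object $X=\bigoplus_n\QQ_{S^n}[n]$ has zero stalk at infinity. The limit of its Postnikov tower is the product of the $\QQ_{S^n}[n]$, and the stalk at infinity of its $\pi_0$ is
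$$\colim_m\prod_{n\ge m}H^n(S^n,\QQ)\ne0.$$
So $C$ is not convergent. By Theorem \ref{B}(3), its flat topology is not subcanonical.

\subsection{A base with few flat objects}\label{noflat}

\begin{prop}
There is a Grothendieck prestable base that is not convergent, but for which modules form a stack for the flat topology.
\end{prop}

\pf In this proof $\mathcal D(E)$ denotes all module spectra over a ring spectrum $E$. Let $R=\QQ[x]$ with $x$ in degree $-2$, and put
$$D=\mathcal D(\QQ)\times_{\mathcal D(R)}\mathcal D(\QQ).$$
An object is a triple $(X_1,X_2,\alpha)$ with $\alpha:X_1\otimes R\simeq X_2\otimes R$. Since $R$ is coconnective, the space of $R$-linear maps $(\tau_{\ge0}X_1)\otimes R\to(\tau_{<0}X_2)\otimes R$ is contractible, and likewise with the indices exchanged. So $\alpha$ restricts to the connective covers, and $D$ has a $t$-structure defined componentwise. Its connective part $C$ is a Grothendieck prestable base. Either projection identifies the heart with the category of $\QQ$-vector spaces.

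For $A=(A_1,A_2,\alpha)\in\Comm(C)$, the discrete $A$-modules are thus the ordinary $\pi_0A_1$-modules, and also the ordinary $\pi_0A_2$-modules. A connective module over a connective ring spectrum is flat if tensoring with it preserves discrete modules \cite[7.2.2.15]{HA}. So a flat cover of $A$ gives fpqc covers of $A_1$ and $A_2$ in the usual sense, and by base change one of $A_1\otimes R$. The three functors $A\mapsto A_1$, $A_2$, $A_1\otimes R$ also preserve finite colimits, so composition with them preserves stacks. Now
$$\Mod_A\simeq\mathcal D(A_1)_{\ge0}\times_{\mathcal D(A_1\otimes R)}\mathcal D(A_2)_{\ge0}.$$
The outer terms are stacks by Theorem \ref{A}. The middle term is a stack because $\mathcal D(-)$ is a hypercomplete fpqc sheaf on all $E_\infty$-rings \cite[D.6.3.3]{SAG}. Hence $A\mapsto\Mod_A$ is a stack.

The spectrum of morphisms from $\one$ to $(X,X,\mathrm{id})$ is
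$$X\times_{X\otimes R}X\simeq X\oplus\bigoplus_{k\ge1}X[-2k-1].$$
For $X=\bigoplus_{k\ge1}\QQ[2k+1]$, its $\pi_0$ is $\bigoplus_k\QQ$. The limit of the corresponding groups for the truncations of $X$ is $\prod_k\QQ$. So $C$ is not convergent. \epf

\subsection{$\Spec\NN$: purity is not enough}\label{pure}

We end with the ordinary base of commutative monoids, whose commutative algebras are the semirings. A morphism $A\to B$ is \emph{pure} if
$$M\to M\otimes_AB\rightrightarrows M\otimes_AB\otimes_AB$$
is an equalizer for every $A$-module $M$. This is equivalent to full faithfulness of the functor from $A$-modules to descent data \cite[\S4]{BJ}.

\begin{prop}
There is a pure morphism of commutative semirings that has a non-effective descent datum.
\end{prop}

\pf Let $\Gamma$ be the free abelian group on $e_1,e_2,\dots$, written multiplicatively and ordered lexicographically, so that $1<e_{i+1}^n<e_i$ for all $i,n\ge1$. Let $A=\Gamma\cup\{0\}$, with the maximum as addition. The nonempty down-closed subsets of $A$ form a semiring containing $A$, in which the sum is the union and the product is the down-closure of the set of products. Let $b_i$ be the down-closure of $\{e_i^n\}_{n\ge1}$, and let $B$ be the subsemiring of all elements $a$ and $ab_i$ with $a\in A$. We have
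$$b_ib_j=b_{\min(i,j)},\qquad e_ib_i=b_i,\qquad 1\le b_{i+1}\le e_i.$$

An $A$-module $M$ is a join-semilattice, and its order ideals form an $A$-module. Sending $(m,b)$ to the order ideal generated by $\{am:a\in b\}$ is bilinear, and sends $(m,1)$ to the principal ideal of $m$. So $M\to M\otimes_AB$ is injective for every $M$.

Let $x$ lie in the equalizer, and let $P$ be the pushout of two copies of $M\otimes_AB$ under $M$. The two images of $x$ in $P$ agree in $P\otimes_AB$, hence in $P$. This pushout is computed in semilattices, whose morphisms to $\{0,1\}$ correspond to order ideals. Therefore two order ideals of $M\otimes_AB$ with the same intersection with $M$ either both contain $x$ or both omit it. Applying this to the ideals generated by $x$ and by $\{m\in M:m\le x\}$ gives $x\in M$. Thus $A\to B$ is pure.

Let $J=\bigcup_ib_iB$. It is an increasing union of retracts of $B$. So $J\otimes_AB$ and $B\otimes_AJ$ embed in $B\otimes_AB$, as the submodules generated by the $b_i\otimes1$ and by the $1\otimes b_i$ respectively. These submodules are equal, by symmetry and because
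$$b_i\otimes1\le b_i\otimes b_{i+1}\le b_i\otimes e_i=b_i\otimes1.$$
The canonical descent datum on $B$ therefore restricts to $J$. The cocycle condition is inherited, since the pullbacks of $J$ embed in $B\otimes_AB\otimes_AB$ for the same reason. The invariants of this descent datum are $J\cap A$, which is zero because $ab_i$ has no largest element for $a\ne0$. By purity, an effective descent datum is the base change of its invariants. Since $J\ne0$, this one is not effective. \epf

\end{document}
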